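\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,textwidth=16cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CatSp}{\mathrm{CatSp}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Sym}{\mathrm{Sym}}
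\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\ot}{\otimes}

\title{On the automorphisms of categorical spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the self-equivalences of the $\infty$-category of categorical spectra, the spectrum objects in $(\infty,\infty)$-categories. They form a discrete group, the unrestricted wreath product $(\bZ/2)^{\bZ}\rtimes\bZ$, where $\bZ$ acts by shifts and $(\bZ/2)^\bZ$ by reversing cells. The same method shows that the $\infty$-category of symmetric monoidal $(\infty,n)$-categories has automorphism group $(\bZ/2)^n$ for every $n\leq\infty$. As an application we prove that the tensor product of categorical spectra has Picard space $\bZ$ and that its monoidal automorphisms form the group $\bZ/2$.
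\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To\"en \cite{Toen} shows that the $\infty$-category of small $\infty$-categories has a single non-trivial self-equivalence, the passage to the opposite. Barwick--Schommer-Pries \cite{BSP} extend this to higher dimensions: the self-equivalences of the $\infty$-category of $(\infty,n)$-categories form the discrete group $(\bZ/2)^n$, whose $k$-th generator reverses the $k$-morphisms. Ara--Groth--Guti\'errez \cite{AGG} prove a theorem of the same kind for $\infty$-operads. Such a computation controls all comparisons between models of a theory, since any two equivalences between two given models differ by a self-equivalence.

Higher categories also have a stable theory. Following Stefanich \cite{Stefanich}, a categorical spectrum is a sequence of pointed $(\infty,\infty)$-categories $X_0,X_1,\dots$ together with an identification of each $X_k$ with the endomorphisms of the base point of $X_{k+1}$. Such an object has cells in all integer dimensions. Both spectra and symmetric monoidal $(\infty,n)$-categories are examples. Masuda \cite{Masuda} constructs a tensor product on the $\infty$-category $\CatSp$ of categorical spectra, Kern \cite{Kern} describes its objects as pointed $(\infty,\bZ)$-categories, and Heine \cite{Heine} develops the corresponding stable homotopy theory. To our knowledge the stable counterpart of the theorem of Barwick--Schommer-Pries has remained open: what are the self-equivalences of $\CatSp$?

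The two theories combined in $\CatSp$ suggest different answers. The automorphism group of $(\infty,n)$-categories is discrete. The automorphism group of spectra is the Picard space of the sphere spectrum \cite[\S 4.8.2]{HA}, whose higher homotopy groups contain all positive stable stems. We prove that none of this higher structure is present for categorical spectra, and that the only symmetries are the evident ones:

\begin{theorem}[Theorem \ref{main}]\label{A}
The group of self-equivalences of $\CatSp$ is discrete, and
$$\Aut(\CatSp)\simeq(\bZ/2)^\bZ\rtimes\bZ.$$
The generator of $\bZ$ is the shift, a subset $S\subset\bZ$ reverses the cells whose dimension lies in $S$, and $\bZ$ acts on subsets by translation.
\end{theorem}

We treat all ranges of dimensions at once. For every interval $I\subset\bZ$ there is an $\infty$-category $\CatSp_I$ of categorical spectra in the range $I$ (Definition \ref{range}). For $I=[0,n]$ it is the $\infty$-category of symmetric monoidal $(\infty,n)$-categories.

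\begin{theorem}[Theorem \ref{main}]\label{B}
Let $I,I'\subset\bZ$ be non-empty intervals.
\begin{enumerate}
\item The $\infty$-categories $\CatSp_I$ and $\CatSp_{I'}$ are equivalent if and only if $I'$ is a translate of $I$.
\item If $I\neq\bZ$, then $\Aut(\CatSp_I)$ is the discrete group $(\bZ/2)^{I^\circ}$, where $I^\circ=\{a\in I\mid a-1\in I\}$.
\end{enumerate}
In particular, for $0\leq n\leq\infty$ the $\infty$-category of symmetric monoidal $(\infty,n)$-categories has automorphism group $(\bZ/2)^n$.
\end{theorem}

The unit of Masuda's tensor product is the categorical spectrum $\bF$ associated with the groupoid of finite sets, which plays the role of the sphere. We use Theorem \ref{A} to classify the invertible objects and the monoidal symmetries:

\begin{theorem}[Theorem \ref{monoidal}]\label{C}
Endow $\CatSp$ with the tensor product of \cite{Masuda}.
\begin{enumerate}
\item The space of invertible objects is the discrete group $\bZ$, consisting of the shifts $\bF[t]$.
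\item The group of monoidal self-equivalences is the discrete group $\bZ/2$. Its generator is conjugation by $\bF[1]$, which reverses the cells of all dimensions.
\end{enumerate}
\end{theorem}

Barwick--Schommer-Pries recognize the cells among the $0$-truncated objects, and then use that the cells generate. Stably this argument is not available: already $\bF$ fails to be $0$-truncated, and there is no lowest dimension at which to start an induction. We keep their idea of beginning with $0$-truncated objects, but use these only as targets. We characterize the shifts of the monoid $\bN$ by their subobjects (Proposition \ref{recN}) and recover the shifts of $\bF$ from the fact that the cardinality map $\bF\to\bN$ has trivial fiber (Proposition \ref{spheres}). Once $\bF$ is fixed, the equifibered maps of Barkan--Steinebrunner \cite{BS} single out a copy of the $\infty$-category of $(\infty,n)$-categories among the objects over $\bF$ (Proposition \ref{eqf}). This reduces every finite range of dimensions to \cite{BSP}, and we finish by passing to the limit.

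\subsection{Notation and terminology}

We write
\begin{itemize}
\item $\Cat_n$ for the $\infty$-category of small univalent $(\infty,n)$-categories, $0\leq n\leq\infty$. So $\Cat_0$ consists of spaces, and $\Cat_\infty$ is the limit of the $\Cat_n$ along the core functors. We do not consider other variants of $(\infty,\infty)$-categories.
\item $\bD^k$ for the free-standing $k$-morphism, $\partial\bD^k$ for its boundary and $X^\simeq=\Map(\bD^0,X)$ for the space of objects of $X$.
\item $\CMon_n$ for the $\infty$-category $\CMon(\Cat_n)$ of commutative monoids in $\Cat_n$, and $\Sym:\Cat_n\to\CMon_n$ for the free functor. We write monoids additively.
\item $\bF=\Sym(*)$ for the groupoid of finite sets under disjoint union.
\item $\Fun^\rL(\mC,\mD)$ for the $\infty$-category of colimit preserving functors, and $\Aut(\mC)$ for the space of self-equivalences of an $\infty$-category $\mC$, which is a group under composition.
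\end{itemize}
A map of spaces is an embedding if it is the inclusion of a union of components. A subobject is an equivalence class of monomorphisms. Intervals in $\bZ$ are non-empty and may be infinite, and $\infty\pm k=\infty$.

\section{Categorical spectra}

This section collects the known results that we need and introduces categorical spectra in a range of dimensions.

\subsection{Higher categories}

We view $\Cat_n$ as the $\infty$-category of complete Segal $\Theta_n$-spaces \cite{Rezk}, where $\Theta_\infty$ is the union of the $\Theta_n$. Then $\Cat_{n+1}$ is the $\infty$-category of $\Cat_n$-enriched $\infty$-categories, also for $n=\infty$; see \cite{GH,Goldthorpe}. The following facts are standard.

\begin{enumerate}
\item[(F1)] The $\infty$-category $\Cat_n$ is presentable, and limits in it are formed in presheaves. The $\bD^k$ for $k\leq n$ generate it under colimits, so that the functors $\Map(\bD^k,-)$ jointly detect equivalences. Spaces are the constant presheaves. For $m\leq n$ the inclusion $\Cat_m\subset\Cat_n$ preserves products and has a right adjoint $\iota_m$, with $\Map(\bD^k,\iota_mX)\simeq\Map(\bD^{\min(k,m)},X)$.

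\item[(F2)] For objects $x,y$ of $X\in\Cat_{n+1}$, the fiber of $\Map(\bD^{k+1},X)\to X^\simeq\times X^\simeq$ over $(x,y)$ is $\Map(\bD^k,\Hom_X(x,y))$. The space of paths from $x$ to $y$ in $X^\simeq$ is the subspace of invertible morphisms in $\Hom_X(x,y)^\simeq$.

\item[(F3)] The functor $\Omega:\CMon_{n+1}\to\CMon_n$, $M\mapsto\Hom_M(0,0)$, has a fully faithful left adjoint $B$. Its essential image consists of those $M$ for which $M^\simeq$ is connected \cite[\S 6.3]{GH}.

\item[(F4)] If $\mC,\mD$ are presentable and $\mD$ is semiadditive, restriction along the free functor is an equivalence $\Fun^\rL(\CMon(\mC),\mD)\simeq\Fun^\rL(\mC,\mD)$ \cite[\S 4]{GGN}.

\item[(F5)] Every subset $S\subset\{1,\dots,n\}$ determines an automorphism of $\Theta_n$, and so a duality $D_S$ of $\Cat_n$, which reverses the $k$-morphisms for $k\in S$. For finite $n$ the dualities give an equivalence $(\bZ/2)^n\simeq\Aut(\Cat_n)$ \cite{BSP}.
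\end{enumerate}

\begin{remark}\label{dual}
We also write $D_S$ for the induced self-equivalence of $\CMon_n$. Directly from the construction of the dualities there are natural equivalences
$$\iota_m\circ D_S\simeq D_{S\cap[1,m]}\circ\iota_m,\qquad\Omega\circ D_S\simeq D_{\{k\geq1\,\mid\,k+1\in S\}}\circ\Omega .$$
\end{remark}

\begin{remark}\label{autF}
The space of endomorphisms of $\bF$ in $\CMon_n$ is $\bF$, and composition multiplies cardinalities. The component of singletons is contractible. So $\bF$ has a contractible space of automorphisms.
\end{remark}

\subsection{Categorical spectra in a range of dimensions}

For the rest of this section let $I\subset\bZ$ be an interval and $b=\sup I$.

\begin{definition}\label{range}
The $\infty$-category of categorical spectra in the range $I$ is the limit
$$\CatSp_I:=\lim_{a\in I}\CMon_{b-a}$$
along the functors $\Omega$. So an object $X$ consists of objects $X^{(a)}\in\CMon_{b-a}$ for $a\in I$ and equivalences $X^{(a+1)}\simeq\Omega X^{(a)}$. We think of a $k$-morphism of $X^{(a)}$ as a cell of dimension $a+k$.
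\end{definition}

The $\infty$-category $\CatSp_I$ is presentable and semiadditive, and limits in it are formed levelwise.

\begin{example}
If $I$ has a minimum $a$, then $\CatSp_I\simeq\CMon_{b-a}$.

For $I=\bZ$ we obtain the usual $\infty$-category $\CatSp$, the limit of pointed $(\infty,\infty)$-categories along $\Omega$, with $X^{(a)}=X_{-a}$. Indeed, $\CatSp$ is semiadditive \cite{Stefanich,Masuda}, and so $\CatSp\simeq\CMon(\CatSp)\simeq\CatSp_\bZ$. The shift is the self-equivalence given by $X[1]^{(a)}=X^{(a-1)}$.
\end{example}

\begin{construction}\label{embed}
For $a\in I$ and $M\in\CMon_{b-a}$ let $M[a]\in\CatSp_I$ be given by
$$M[a]^{(c)}=\Omega^{c-a}M\quad(c\geq a),\qquad M[a]^{(c)}=B^{a-c}M\quad(c\leq a).$$
By (F3) the functor $M\mapsto M[a]$ is a fully faithful left adjoint of $X\mapsto X^{(a)}$. Its essential image consists of those $X$ for which $X^{(c)}$ has a connected space of objects for all $c<a$.

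For a subinterval $J\subset I$ with minimum $a$ and supremum $b'$ we regard $\CatSp_J$ as a full subcategory of $\CatSp_I$ by means of the left adjoint
$$\CatSp_J\simeq\CMon_{b'-a}\subset\CMon_{b-a}\xrightarrow{\ [a]\ }\CatSp_I .$$
\end{construction}

\begin{remark}\label{colim}
The right adjoint of the last functor is $X\mapsto\iota_{b'-a}X^{(a)}$. The cores commute with $\Omega$, and $\CMon_\infty$ is the limit of the $\CMon_n$. So for every increasing sequence of such subintervals $J_j$ with union $I$, the $\infty$-category $\CatSp_I$ is the limit of the $\CatSp_{J_j}$ along these right adjoints. Equivalently, it is their colimit in $\PrL$ \cite[\S 5.5.3]{HTT}.
\end{remark}

\begin{notation}
For $X\in\CatSp_I$, $a\in I$ and $0\leq k\leq b-a$ let
$$C^a_k(X):=\Map(\bD^k,X^{(a)}),\qquad h_a(X):=C^a_0(X)\simeq\Map(\bF[a],X).$$
The space $h_a(X)$ is a commutative monoid, whose addition is the one given by semiadditivity of $\CatSp_I$. Let $h_a(X)^\times$ be the union of its invertible components.
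\end{notation}

\begin{lemma}\label{cells}
Let $X\in\CatSp_I$.
\begin{enumerate}
\item A morphism of $\CatSp_I$ is a monomorphism if and only if all $C^a_k$ send it to embeddings. The object $X$ is $0$-truncated if and only if all $C^a_k(X)$ are sets.
\item For $a,a+1\in I$ the space $C^{a+1}_k(X)$ is the fiber of $C^a_{k+1}(X)\to h_a(X)\times h_a(X)$ over $(0,0)$.
\item For $a,a+1\in I$ the loop space of $h_a(X)$ at $0$ is $h_{a+1}(X)^\times$.
\item If all $h_a(X)$ are contractible, then $X\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By (F1) the functors $C^a_k$ preserve limits and jointly detect equivalences. Both properties in question say that an iterated diagonal is an equivalence.

(2), (3): These follow from (F2), because composition and addition agree on $\pi_0h_{a+1}(X)$ by the Eckmann--Hilton argument.

(4): By (2) and induction on $k$ all $C^a_k(X)$ are contractible.
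\end{proof}

\begin{example}\label{compute}
Let $A\in\CMon_0$ be such that the component of $0$ is contractible. Then $\Omega A\simeq0$. So $h_a(A[a])\simeq A$, and $h_c(A[a])$ is contractible for $c>a$. For $c<a$ the space $h_c(A[a])$ is connected, and Lemma \ref{cells} (3) with descending induction on $c$ gives the following.
\begin{enumerate}
\item If $0$ is the only unit of $\pi_0A$, then $h_c(A[a])$ is contractible for all $c\neq a$. This applies to $\bF$ and to $\bN$.
\item If $A=\bZ$, then $h_c(A[a])\simeq K(\bZ,a-c)$ for $c\leq a$.
\end{enumerate}
\end{example}

\section{Recognition of the spheres}

The aim of this section is to show that every equivalence permutes the objects $\bF[a]$ by a translation (Proposition \ref{spheres}).

\subsection{Discrete monoids}

We begin with the $0$-truncated objects.

\begin{definition}
A discrete commutative monoid $A$ is admissible at $a\in I$ if $a$ is the minimum of $I$ or $0$ is the only unit of $A$.
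\end{definition}

\begin{lemma}\label{discrete}
Let $a\in I$.
\begin{enumerate}
\item If $A$ is admissible at $a$, then $A[a]$ is $0$-truncated.
\item If $X\in\CatSp_I$ is $0$-truncated, then $h_a(X)$ is admissible at $a$. For every submonoid $A\subset h_a(X)$ the induced morphism $A[a]\to X$ is a monomorphism.
\item If $A$ is admissible at $a$, then $A'\mapsto A'[a]$ is an isomorphism from the poset of submonoids of $A$ to the poset of subobjects of $A[a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\leq a\leq c+k$ and any $X$ consider the natural map
\begin{equation}\label{nat}
h_a(X)\to C^a_{c+k-a}(X)\to C^c_k(X),
\end{equation}
which first takes identity cells and then applies the fiber inclusions of Lemma \ref{cells} (2).

(1): By Example \ref{compute} (1) and Lemma \ref{cells} (2), the space $C^c_k(A[a])$ is contractible if $c>a$ or $c+k<a$. In all other cases (\ref{nat}) identifies it with $A$.

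(2): If $a-1\in I$, then $h_a(X)^\times$ is the loop space of the set $h_{a-1}(X)$ and so is trivial. Hence $h_a(X)$ and its submonoids are admissible at $a$. The first map in (\ref{nat}) has a retraction, and the second is a composite of inclusions of fibers of maps of sets. So (\ref{nat}) is injective. By the computation in (1), every map $C^c_k(A[a])\to C^c_k(X)$ is therefore injective.

(3): By (2) submonoids give subobjects, and $h_a$ recovers the submonoid. Conversely, let $Y\to A[a]$ be a monomorphism. For $c<a$ the space $h_c(Y)$ is a non-empty subspace of a point. So $Y\simeq Y^{(a)}[a]$ by Construction \ref{embed}. Every cell of $Y^{(a)}$ has the same image in $A$ as the identity cell of its source object, and so is that identity cell. Thus $Y^{(a)}$ is a submonoid of $A$.
\end{proof}

\begin{proposition}\label{recN}
An object $X\in\CatSp_I$ is equivalent to $\bN[a]$ for some $a\in I$ if and only if the following conditions hold:
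\begin{enumerate}
\item $X$ is $0$-truncated and has infinitely many subobjects.
\item Every non-zero subobject of $X$ receives a monomorphism from $X$.
\item $X$ has exactly one maximal proper subobject.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{discrete} the object $\bN[a]$ satisfies the conditions: every non-zero submonoid of $\bN$ contains a copy of $\bN$, and every proper submonoid lies in $\bN\setminus\{1\}$.

Let $X$ satisfy the conditions. Then $X\neq0$, so by Lemma \ref{cells} (4) some set $h_a(X)$ contains a non-zero element. Let $A$ be the submonoid it generates. By Lemma \ref{discrete} (2) the object $A[a]$ is a non-zero subobject of $X$. Condition (2) and Lemma \ref{discrete} (3) show that $X\simeq A'[a]$ for a submonoid $A'\subset A$. By condition (1) the monoid $A'$ is infinite, so the cyclic monoid $A$ is $\bN$.

A submonoid $A'$ of $\bN$ is generated by its irreducible elements. So its maximal proper submonoids are precisely the complements of single irreducible elements. By condition (3) there is only one irreducible element, and $A'\cong\bN$.
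\end{proof}

\subsection{Spheres}

Next we pass from $\bN[a]$ to $\bF[a]$.

\begin{notation}
Let $q_a:\bF[a]\to\bN[a]$ be induced by the cardinality of finite sets.
\end{notation}

\begin{remark}\label{qa}
The morphism $q_a$ has the following properties.
\begin{enumerate}
\item Its fiber is zero. This follows from Example \ref{compute} (1) and Lemma \ref{cells} (4), since the fiber of $\bF\to\bN$ over $0$ is contractible.
\item It factors through no proper subobject of $\bN[a]$, by Lemma \ref{discrete} (3).
\item An endomorphism $u$ of $\bF[a]$ with $q_a\circ u\simeq q_a$ corresponds to a singleton, and so is homotopic to the identity.
\end{enumerate}
\end{remark}

\begin{proposition}\label{spheres}
Let $F:\CatSp_I\to\CatSp_{I'}$ be an equivalence. There is a unique integer $t$ such that $I'=I+t$ and for every $a\in I$
$$F(\bN[a])\simeq\bN[a+t],\qquad F(\bF[a])\simeq\bF[a+t].$$
\end{proposition}

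\begin{proof}
The conditions of Proposition \ref{recN} are invariant under equivalences, and the $\bN[a]$ are pairwise inequivalent. So there is a unique bijection $\pi:I\to I'$ with $F(\bN[a])\simeq\bN[\pi(a)]$.

We first prove that $F(\bF[a])\simeq\bF[a']$, where $a'=\pi(a)$. Fix an identification $F(\bN[a])\simeq\bN[a']$, and put
$$P:=F(\bF[a]),\qquad q:=F(q_a):P\to\bN[a'].$$
By Remark \ref{qa} (1) the fiber of $q$ is zero. For $c\neq a'$ the space $h_c(\bN[a'])$ is contractible, and hence so is $h_c(P)$. Thus $P\simeq M[a']$ for $M=P^{(a')}$, and $q$ comes from a morphism $M\to\bN$.

Let $A\subset\bN$ be the image of the objects of $M$. Since $\bN$ is discrete, $M\to\bN$ factors through $A$. So $q$ factors through the subobject $A[a']$, and Remark \ref{qa} (2) forces $A=\bN$. An object of $M$ lying over $1$ gives a morphism $i:\bF[a']\to P$ with $q\circ i\simeq q_{a'}$.

Applying the same argument to $F^{-1}$, and then applying $F$, we obtain a morphism $j:P\to\bF[a']$ with $q_{a'}\circ j\simeq q$. By Remark \ref{qa} (3) both $j\circ i$ and $F^{-1}(i\circ j)$ are homotopic to the identity. So $i$ is an equivalence. Consequently there are equivalences of commutative monoids
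\begin{equation}\label{hF}
h_{\pi(a)}(F(X))\simeq h_a(X)\qquad(a\in I,\ X\in\CatSp_I).
\end{equation}

It remains to prove that $\pi(a+1)=\pi(a)+1$ whenever $a,a+1\in I$. Put $c=\pi(a+1)$. Suppose that $c$ is the minimum of $I'$. Then $\bZ[c]$ is $0$-truncated by Lemma \ref{discrete} (1). So $X=F^{-1}(\bZ[c])$ is $0$-truncated, and $h_{a+1}(X)\simeq\bZ$ by (\ref{hF}). This contradicts Lemma \ref{discrete} (2). Hence $c-1\in I'$.

Now let $Y=F(\bZ[a+1])$. By (\ref{hF}) we have $h_c(Y)\simeq\bZ$, so that $\pi_1h_{c-1}(Y)\cong\bZ$ by Lemma \ref{cells} (3). By (\ref{hF}) and Example \ref{compute}, the group $\pi_1h_e(Y)$ is non-trivial only for $e=\pi(a)$. Therefore $c-1=\pi(a)$.
\end{proof}

\begin{definition}
We call the integer $t$ of Proposition \ref{spheres} the degree of $F$.
\end{definition}

\begin{remark}\label{degree}
The degree is additive under composition, and the shift has degree $1$. If $I\neq\bZ$, every self-equivalence of $\CatSp_I$ has degree $0$.
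\end{remark}

\section{Reconstruction of higher categories from monoidal ones}

In this section we fix $0\leq n\leq\infty$ and recover $\Cat_n$ from $\CMon_n$.

\subsection{Free commutative monoids}

The following notion, and Proposition \ref{eqf} for spaces, are due to Barkan--Steinebrunner \cite{BS}. We include the argument for $(\infty,n)$-categories.

\begin{definition}
A morphism $M\to\bF$ in $\CMon_n$ is equifibered if the following square is a pullback:
$$\xymatrix{M\times M\ar[r]^-{+}\ar[d]&M\ar[d]\\ \bF\times\bF\ar[r]^-{+}&\bF.}$$
Writing $M_T$ for the fiber over a finite set $T$, this means that all maps $M_T\times M_{T'}\to M_{T\sqcup T'}$ are equivalences.
\end{definition}

\begin{proposition}\label{eqf}
The functor
$$\Cat_n\to(\CMon_n)_{/\bF},\qquad X\mapsto(\Sym(X)\to\Sym(*)),$$
is fully faithful. Its essential image consists of the equifibered morphisms.
\end{proposition}

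\begin{proof}
The free commutative monoid on $X$ in presheaves on $\Theta_n$ is $\coprod_{k\geq0}(X^k)_{h\Sigma_k}$. It maps to the constant presheaf $\bF$, with fiber $X^T$ over $T$. The Segal and completeness conditions say that certain maps to iterated fiber products are equivalences. For a presheaf over a constant presheaf they can therefore be checked on the fibers. So this monoid lies in $\Cat_n$ and is $\Sym(X)$. In particular $\Sym(X)\to\bF$ is equifibered.

The functor in the statement has a right adjoint, which sends $M$ to its fiber $M_1$ over a singleton. The unit $X\to\Sym(X)_1$ is an equivalence by the formula above. This proves full faithfulness.

Let $M\to\bF$ be equifibered. On the fibers over $T$ the counit $\Sym(M_1)\to M$ induces the addition map $M_1^T\to M_T$. For $T\neq\emptyset$ this is an equivalence by induction on the cardinality of $T$. For $T=\emptyset$ we note that the map $M_\emptyset\to M_\emptyset\times M_\emptyset$, $x\mapsto(x,0)$, is a section of the addition, which is an equivalence. So this map is an equivalence, which forces $M_\emptyset\simeq*$. Thus the counit is an equivalence.
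\end{proof}

\begin{corollary}\label{slice}
Let $\mK$ be an $\infty$-category with a final object and let $G,G':\mK\to\Cat_n$ be functors preserving the final object. Then $\Sym$ identifies the space of natural equivalences $G\simeq G'$ with the space of natural equivalences $\Sym\circ G\simeq\Sym\circ G'$.
\end{corollary}

\begin{proof}
A lift of a functor $H:\mK\to\CMon_n$ to $(\CMon_n)_{/\bF}$ is the same as a morphism $H(*)\to\bF$. By Proposition \ref{eqf} the first space is therefore the fiber over the identity of the map from the second space to the automorphisms of $\bF$ that evaluates at the final object. The target of this map is contractible by Remark \ref{autF}.
\end{proof}

\begin{proposition}\label{cmon}
The homomorphism $\Aut(\Cat_n)\to\Aut(\CMon_n)$, $\Phi\mapsto\CMon(\Phi)$, is an equivalence.
\end{proposition}

\begin{proof}
By (F4), restriction along $\Sym$ is an embedding
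$$\Aut(\CMon_n)\to\Fun^\rL(\Cat_n,\CMon_n)^\simeq .$$
Its composite with the map in the statement is $\Phi\mapsto\Sym\circ\Phi$, which is an embedding by Corollary \ref{slice}. So the map in the statement is an embedding.

Let $F$ be a self-equivalence of $\CMon_n\simeq\CatSp_{[0,n]}$. By Proposition \ref{spheres} and Remark \ref{degree} we have $F(\bF)\simeq\bF$. So $F$ induces a self-equivalence of $(\CMon_n)_{/\bF}$. The addition $M\times M\to M$ is the fold map of a semiadditive $\infty$-category, and so is preserved by $F$. Hence $F$ and its inverse preserve equifibered morphisms. By Proposition \ref{eqf} we obtain $\Phi\in\Aut(\Cat_n)$ with
$$F\circ\Sym\simeq\Sym\circ\Phi\simeq\CMon(\Phi)\circ\Sym.$$
By (F4) we conclude that $F\simeq\CMon(\Phi)$.
\end{proof}

\subsection{Invariance of dimension}

For finite $n$ the next lemma follows from (F5). We need it for $n=\infty$.

\begin{lemma}\label{dim}
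For finite $m\leq n$, every self-equivalence $F$ of $\CMon_n$ restricts to a self-equivalence of $\CMon_m$.
\end{lemma}

\begin{proof}
Write $F\simeq\CMon(\Phi)$ by Proposition \ref{cmon}. It is enough to show that $\Phi(\bD^m)\in\Cat_m$ for all $m$. Then $\Phi$ preserves $\Cat_m$ by (F1), and the same holds for $\Phi^{-1}$. The case $m=0$ is clear because $\bD^0$ is final. So let $m\geq1$.

Let $K\in\Cat_n$ underlie the monoid $\bN[m]^{(0)}=B^m\bN$. By Proposition \ref{spheres} we have $\Phi(K)\simeq K$. The object $K$ is $0$-truncated. It has one $k$-cell for $k<m$, its $m$-cells are the natural numbers, and all its higher cells are identities. So a functor from a $0$-truncated object to $K$ is constant as soon as it sends all $m$-cells to $0$.

The cell $1\in\bN$ defines a functor $\phi:\bD^m\to K$. It is not constant, but its restriction to $\partial\bD^m$ is constant. A functor to $K$ is constant if it factors through the final object, so this notion is preserved by $\Phi$. Put $G=\Phi(\bD^m)$ and $\partial G=\Phi(\partial\bD^m)$. Then $\Phi(\phi):G\to K$ is not constant, but its restriction to $\partial G$ is constant.

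The object $\bD^m$ is $0$-truncated, and every proper subobject of it lies in $\partial\bD^m$. The same therefore holds for $G$ and $\partial G$. By (F1) the functor $\iota_mG\to G$ is a monomorphism, since taking identity cells is injective on the sets of cells of $G$. If $\iota_mG$ were a proper subobject, all $m$-cells of $G$ would lie in $\partial G$, and $\Phi(\phi)$ would be constant. Hence $G=\iota_mG\in\Cat_m$.
\end{proof}

\section{Automorphisms of categorical spectra}

\subsection{The automorphism group}

We are now in a position to prove Theorems \ref{A} and \ref{B}.

\begin{proposition}\label{preserve}
Let $F$ be a self-equivalence of $\CatSp_I$ of degree $0$ and let $J\subset I$ be a subinterval with a minimum. Then $F$ restricts to a self-equivalence of $\CatSp_J$.
\end{proposition}

\begin{proof}
Let $a=\min J$ and $b=\sup I$. By Construction \ref{embed} the subcategory $\CatSp_{I\cap[a,\infty)}\simeq\CMon_{b-a}$ consists of those $X$ for which $\Map(\bF[c],X)$ is connected for all $c<a$ in $I$. By Proposition \ref{spheres} it is preserved by $F$ and by $F^{-1}$. If $\sup J=b$, we are done. Otherwise we apply Lemma \ref{dim} with $n=b-a$ and $m=\sup J-a$.
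\end{proof}

\begin{notation}
Let $I^\circ=\{a\in I\mid a-1\in I\}$. We identify $(\bZ/2)^{I^\circ}$ with the group of subsets of $I^\circ$. For a finite interval $J$ with minimum $a$ and $S\subset J^\circ$ let $D^J_S$ be the duality of $\CatSp_J$ that reverses the $k$-morphisms of $X^{(a)}$ with $a+k\in S$.
\end{notation}

\begin{theorem}\label{main}
Let $I,I'\subset\bZ$ be intervals.
\begin{enumerate}
\item For every $S\subset I^\circ$ there is a self-equivalence $D^I_S$ of $\CatSp_I$, unique up to a contractible space of choices, that restricts to $D^J_{S\cap J^\circ}$ for every finite subinterval $J$. The assignment $S\mapsto D^I_S$ is an equivalence from $(\bZ/2)^{I^\circ}$ to the group of self-equivalences of degree $0$.
\item If $I\neq\bZ$, then $\Aut(\CatSp_I)\simeq(\bZ/2)^{I^\circ}$.
\item There is an equivalence $\Aut(\CatSp)\simeq(\bZ/2)^\bZ\rtimes\bZ$, where $\bZ$ is generated by the shift and acts by translation.
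\item The $\infty$-categories $\CatSp_I$ and $\CatSp_{I'}$ are equivalent if and only if $I'$ is a translate of $I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): For finite $I$ the claim follows from Proposition \ref{cmon} and (F5), once we know that the restriction homomorphism
\begin{equation}\label{res}
(\bZ/2)^{J'^\circ}\simeq\Aut(\CatSp_{J'})\to\Aut(\CatSp_J)\simeq(\bZ/2)^{J^\circ}
\end{equation}
is the projection, for finite intervals $J\subset J'$. This homomorphism is defined by Proposition \ref{preserve}. Let $e$ be the inclusion of $\CatSp_J$ into $\CatSp_{J'}$ and $r$ its right adjoint, which is a composite of a core functor and a power of $\Omega$. The restriction of $D^{J'}_S$ is $r\circ D^{J'}_S\circ e$. By Remark \ref{dual} this is $D^J_{S\cap J^\circ}\circ r\circ e\simeq D^J_{S\cap J^\circ}$.

For general $I$ choose an increasing sequence of finite intervals $J_j$ with union $I$. By Remark \ref{colim}
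$$\Fun^\rL(\CatSp_I,\CatSp_I)^\simeq\simeq\lim_j\Fun^\rL(\CatSp_{J_j},\CatSp_I)^\simeq .$$
Composition with the inclusion embeds $\Aut(\CatSp_{J_j})$ into the $j$-th term, and the transition maps restrict to (\ref{res}). So the limit of these subspaces, which is the set $(\bZ/2)^{I^\circ}$, embeds into the left hand side. Its image consists of the colimit preserving functors that restrict to a self-equivalence of every $\CatSp_{J_j}$.

Restriction is compatible with composition, so this image is a group under composition. Its elements are therefore equivalences. They have degree $0$ because they fix the objects $\bF[a]$. Conversely, every self-equivalence of degree $0$ lies in the image by Proposition \ref{preserve}.

(2): This follows from (1) and Remark \ref{degree}.

(3): The degree is a homomorphism $\Aut(\CatSp)\to\bZ$. Its fiber is the discrete group of (1), and it is split by the shift. Under the identifications of Construction \ref{embed}, the shift restricts to the identity functor from $\CatSp_J$ to $\CatSp_{J+1}$. So conjugation by the shift sends $D^\bZ_S$ to $D^\bZ_{S+1}$.

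(4): Translates give equivalent $\infty$-categories by definition. The converse is part of Proposition \ref{spheres}.
\end{proof}

\subsection{Invertible objects and monoidal automorphisms}

In the following we apply Theorem \ref{main} to the tensor product of categorical spectra.

\begin{notation}
Let $\boxtimes$ be the Gray tensor product on $\Cat_\infty$ \cite{CampionGray}, whose unit is the final object. Let $X^\circ$ be the dual of $X$ in which the cells of all dimensions are reversed. We put $\Sigma^\infty_+X:=\Sym(X)[0]$ and write $\bF$ also for $\bF[0]$.
\end{notation}

Masuda \cite{Masuda} constructs a monoidal structure $\ot$ on $\CatSp$ that preserves colimits in each variable. We use only the following of its properties:
\begin{enumerate}
\item[(M1)] The functor $\Sigma^\infty_+:(\Cat_\infty,\boxtimes)\to(\CatSp,\ot)$ is monoidal. In particular $\bF$ is the unit.
\item[(M2)] The object $\bF[1]$ is invertible.
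\item[(M3)] There is a natural equivalence $\bF[1]\ot\Sigma^\infty_+X\simeq\Sigma^\infty_+(X^\circ)\ot\bF[1]$.
\end{enumerate}

\begin{notation}\label{kappa}
Let $L=\bF[1]\ot(-)$, and let $\kappa=\bF[1]\ot(-)\ot\bF[1]^{-1}$ be conjugation by $\bF[1]$. By (M2) both are self-equivalences of $\CatSp$, and $\kappa$ is monoidal. Evaluating at $\bF$ shows that $L$ has degree $1$ and $\kappa$ has degree $0$.
\end{notation}

\begin{lemma}\label{rigid}
For every $n\geq0$ the $n$-fold tensor product $\ot^n:\CatSp^{\times n}\to\CatSp$ has a contractible space of natural automorphisms.
\end{lemma}

\begin{proof}
For $n=0$ this is Remark \ref{autF}. Let $n\geq1$.

By Theorem \ref{main} the functor $L$ is the composite of a duality and the shift. So $M\mapsto L^{-k}(M[0])$ is an equivalence from $\CMon_\infty$ to $\CatSp_{[-k,\infty)}$. By Remark \ref{colim} the $\infty$-category $\CatSp$ is the colimit in $\PrL$ of these subcategories, where we may take $k$ even. Since $\ot^n$ preserves colimits in each variable, (F4) shows that its automorphism space is the limit over even $k$ of the automorphism spaces of the functors
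\begin{equation}\label{stage}
\Cat_\infty^{\times n}\to\CatSp,\qquad(X_1,\dots,X_n)\mapsto L^{-k}\Sigma^\infty_+X_1\ot\dots\ot L^{-k}\Sigma^\infty_+X_n .
\end{equation}

By Theorem \ref{main} (1) the square of $\kappa$ is equivalent to the identity. So even powers of $\bF[1]$ commute naturally with all objects. By (M1) the functor (\ref{stage}) is therefore equivalent to $L^{-nk}\Sigma^\infty_+(X_1\boxtimes\dots\boxtimes X_n)$. The functor $M\mapsto L^{-nk}(M[0])$ is fully faithful. So by Corollary \ref{slice} it suffices to show that the $n$-fold Gray product $\boxtimes^n$ has a contractible space of automorphisms.

The cubes $(\bD^1)^{\boxtimes m}$ span a dense subcategory of $\Cat_\infty$ \cite{CampionCubes}, and $\boxtimes^n$ preserves colimits in each variable. So we may restrict every variable to cubes. The values are then cubes, which are $0$-truncated. Hence the automorphism space is discrete, and an automorphism $\alpha$ is determined by its components.

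By naturality for the inclusions of vertices, each component of $\alpha$ fixes all vertices. An automorphism of a cube permutes its generating cells, which correspond to the basis of its augmented directed complex \cite{Steiner}. These cells are the faces, and a face is determined by its first and last vertex. So $\alpha$ is the identity.
\end{proof}

\begin{proposition}\label{unique}
The space of monoidal functors $\CatSp\to\CatSp$ whose underlying functor is equivalent to the identity is contractible.
\end{proposition}

\begin{proof}
Put $A=\CatSp$, viewed as an associative algebra in large $\infty$-categories, and let $T(\mC)=\coprod_{n\geq0}\mC^{\times n}$ be the free algebra monad. By the bar resolution of $A$, the space of monoidal functors $A\to A$ is $\Tot\,\Map(T^\bullet A,A)$.

The identity defines a point of this totalization. Let $Z^k\subset\Map(T^kA,A)$ be the component containing its $k$-th term. The $Z^k$ form a cosimplicial subspace. The $k$-th term of any point of the totalization is homotopic to the image of its $0$-th term under a cosimplicial operator. So the space in the statement is $\Tot\,Z^\bullet$.

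The $\infty$-category $T^kA$ is a coproduct of finite powers $A^{\times n}$, and the functors in $Z^k$ are those that are equivalent to $\ot^n$ on each summand. By Lemma \ref{rigid} the space $Z^k$ is a product of contractible spaces. Hence $\Tot\,Z^\bullet$ is contractible.
\end{proof}

\begin{theorem}\label{monoidal}
\begin{enumerate}
\item The space of invertible objects of $(\CatSp,\ot)$ is the discrete group $\bZ$, whose elements are the objects $\bF[t]$.
\item The group of monoidal self-equivalences of $(\CatSp,\ot)$ is the discrete group $\bZ/2$. It is generated by $\kappa$, whose underlying functor reverses the cells of all dimensions.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): If $P$ is invertible, then $P\ot(-)$ is a self-equivalence. If $t$ is its degree, then $P\simeq P\ot\bF\simeq\bF[t]$ by Proposition \ref{spheres}. Conversely, $L^t$ has degree $t$, so that $\bF[t]\simeq\bF[1]^{\ot t}$ is invertible. The objects $\bF[t]$ are pairwise inequivalent, and their automorphism spaces are contractible by Remark \ref{autF}.

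(2): Let $F$ be a monoidal self-equivalence. It fixes $\bF$ and so has degree $0$. Thus its underlying functor is $D^\bZ_S$ for some $S\subset\bZ$. It also fixes $\bF[1]$, and so commutes with $L$. Since $L$ is the composite of a duality and the shift, and dualities commute with each other, $D^\bZ_S$ commutes with the shift. By Theorem \ref{main} (3) we get $S=S+1$. So $S=\emptyset$ or $S=\bZ$.

By (M3) there is a natural equivalence $\kappa(\Sigma^\infty_+X)\simeq\Sigma^\infty_+(X^\circ)$. The functor $X\mapsto X^\circ$ is not equivalent to the identity, already on $\Cat_1$, by (F5). So by Corollary \ref{slice} the functor $\kappa$ is not equivalent to the identity, and it corresponds to $S=\bZ$.

Hence the forgetful homomorphism from the monoidal self-equivalences to the discrete group $\Aut(\CatSp)$ has image $\bZ/2$. Its fiber over the identity is contractible by Proposition \ref{unique}.
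\end{proof}

\end{document}
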